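\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ntb}{\operatorname{ntb}}

\begin{document}

\title{Most blocking sets with fewer than $(1-\varepsilon)q\log q$ points are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical structure of a blocking set of given size in an arbitrary projective plane of order $q$. Almost all blocking sets of size $m\leq(1-\eps)q\log q$ contain a line, and almost none do when $(1+\eps)q\log q\leq m\leq q^2/2$. We also count blocking sets on both sides of this threshold. The same method gives the asymptotic proportion of nontrivially blocking plane curves of large degree over $\F_q$. It is $e^{1/(2e-2)}(1-1/e)^q q^{3-q}$ when $q$ is prime. It is $q^{3-q-\sqrt q}$ when $q$ is a square, and in that case almost every such curve contains a Baer subplane.
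\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi$ be a projective plane of order $q$, not necessarily Desarguesian, and put $n=q^2+q+1$. A line is \emph{skew} to a set of points if it is disjoint from that set. A \emph{blocking set} is a set with no skew line, and it is \emph{trivial} if it contains a line. A plane curve $C$ over $\F_q$ is called \emph{(nontrivially) blocking} if $C(\F_q)$ is a (nontrivial) blocking set in $\bP^2(\F_q)$.

Asgarli, Ghioca and Yip \cite{AGY24} proved that blocking curves form a proportion $O((1-1/e)^q)$ of the curves of degree $d\geq 2q-1$. Their lower bound comes from trivial blocking sets alone, so the proportion of nontrivially blocking curves was left undetermined. The obstacle is that one must account for all blocking sets with up to about $q\log q/\log\log q$ points, far beyond the range in which blocking sets have been classified.

We show that \emph{typical} blocking sets can nevertheless be described, in every plane, and that their structure changes abruptly at $q\log q$ points. Logarithms are natural.

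\begin{thm}\label{thm:threshold}
Fix $0<\eps\leq 1/4$, and let $\Pi$ be a projective plane of order $q\to\infty$.
\begin{enumerate}[(i)]
\item If $q+1\leq m\leq(1-\eps)q\log q$, then among the blocking sets of size $m$, the proportion of nontrivial ones is at most $\exp(-q^{\eps-o(1)})$.
\item If $(1+\eps)q\log q\leq m\leq q^2/2$, then among the blocking sets of size $m$, the proportion of trivial ones is at most $2^{-q+o(q)}$.
\end{enumerate}
\end{thm}

A random set needs about $2q\log q$ points to be blocking, so the change takes place while blocking sets are still very rare. The next result says how rare they are.

\begin{thm}\label{thm:count}
Fix $\eps>0$, and let $N(m)$ be the number of blocking sets of size $m$ in $\Pi$. As $q\to\infty$,
\[
N(m)=\begin{cases}
(1+o(1))\,n\dbinom{q^2}{m-q-1} & \text{if } q+1\leq m\leq(1-\eps)q\log q,\\[3mm]
\exp\big(-(1+o(1))q^2e^{-m/q}\big)\dbinom{n}{m} & \text{if } (1+\eps)q\log q\leq m\leq(2-\eps)q\log q.
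\end{cases}
\]
\end{thm}

For $d\geq 2q-1$, the rational points of a random curve of degree $d$, conditioned on their number, form a uniformly random set. Both theorems therefore describe curves with a prescribed number of points.

Our method also describes the curves that remain once the trivially blocking ones are discarded. Let $\ntb(q)$ be the proportion of ternary forms of degree $d\geq 2q-1$ over $\F_q$ that define a nontrivially blocking curve; it does not depend on $d$. Let $\ntb^{\mathrm{ns}}(q)$ be the limit as $d\to\infty$ of the same proportion among smooth curves. Write $q+1+k_0(q)$ for the least size of a nontrivial blocking set in $\bP^2(\F_q)$.

\begin{thm}\label{thm:curves}
The following hold as $q\to\infty$, and they also hold for $\ntb^{\mathrm{ns}}(q)$.
\begin{enumerate}[(i)]
\item If $q$ is prime, then
\[
\ntb(q)\sim e^{1/(2e-2)}\Big(1-\frac1e\Big)^q q^{3-q},
\]
and almost every nontrivially blocking curve has $q$ collinear $\F_q$-points.
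\item If $q$ is a square, then $\ntb(q)\sim q^{3-q-\sqrt q}$, and almost every nontrivially blocking curve contains a Baer subplane.
\item If $k_0(q)\leq q^{1-\delta}$ for a fixed $\delta>0$, then $\ntb(q)=q^{-q-(1+o(1))k_0(q)}$.
\end{enumerate}
\end{thm}

If $\F_r$ is a proper subfield of $\F_q$, then $k_0(q)\leq q/r$ (see \cite{BB86}). Thus (iii) applies whenever $q$ is a proper prime power with bounded exponent.

The main step is to show that nearly every blocking set below the threshold has a \emph{core}: a subset with few skew lines, each of whose points has many tangents. If there is no core, then many points of the set can be approximately located from the others, which makes such sets rare. A core can in turn be recovered from a small sample, so cores can be counted without being classified.

\subsection*{Related work}
The closest earlier work is \cite{AGY24}; see \cite{AGY23,AGY25} for constructions of blocking curves. Random blocking sets with $O(q\log q)$ points go back to Erd\H{o}s, Silverman and Stein \cite{ESS83}, who studied Erd\H{o}s's question about blocking sets with boundedly many points on each line. We do not settle that question. Theorem~\ref{thm:threshold} is analogous to the result of Osthus, Pr\"omel and Taraz \cite{OPT03} on the densities at which most triangle-free graphs are bipartite.

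Counting sets through small samples is the idea behind the container method \cite{KW82}; see \cite{MV24} for its use in finite geometry. Our estimators are borrowed from population recovery: the unbiased one in Section~\ref{sect:core} appears in \cite{DRWY12}, and the smoothed one in Section~\ref{sect:counting} is that of Polyanskiy, Suresh and Wu \cite{PSW17}. The two algebraic lemmas in Section~\ref{sect:curves} are weak forms of results of Sz\H{o}nyi and Weiner \cite{SW12,SW14}.

\subsection*{Outline of the paper}
Section~\ref{sect:prelim} introduces cores. In Section~\ref{sect:skew} we bound the probability that random points block a given family of lines. We show that cores usually exist in Section~\ref{sect:core}, and count them in Section~\ref{sect:counting}. Theorems~\ref{thm:threshold} and~\ref{thm:count} are proved in Section~\ref{sect:sets}, and Theorem~\ref{thm:curves} in Section~\ref{sect:curves}.

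\section{Preliminaries}\label{sect:prelim}

Throughout, $L=\log q$, and $q$ is sufficiently large in terms of the fixed parameters. Estimates are uniform in the plane and in $m$. We write $x_+=\max(x,0)$. Let $B_m$ be a uniformly random set of $m$ points, and let $\theta_s=\binom ms/\binom ns$ be the probability that it contains $s$ given points.

We use the standard inequalities of Chernoff, Hoeffding, McDiarmid and Harris. We also use Freedman's inequality \cite{F75}: if a martingale has increments at most $c$ in absolute value and conditional variances summing to at most $v$, then it ends at distance at least $t$ from its initial value with probability at most $2\exp(-t^2/(2v+2ct))$.

\subsection{Counting tangents and skew lines}
For a set of points $S$, let $U(S)$ be its set of skew lines, and put $u(S)=|U(S)|$. A \emph{secant} is a line with at least two points of $S$. For any point $Q$, let $\tau_S(Q)$ be the number of lines through $Q$ that are skew to $S\setminus\{Q\}$. This counts tangents if $Q\in S$, and skew lines otherwise. The first lemma is the usual eigenvalue bound.

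\begin{lem}\label{lem:variance}
Let $w\geq0$ be a function on lines with sum $W$, and put $w(Q)=\sum_{\ell\ni Q}w(\ell)$. For $D>0$, at most $qD^{-2}\sum_\ell w(\ell)^2$ points satisfy $w(Q)\geq W/q+D$.
\end{lem}

\begin{proof}
The mean of $w(Q)$ is $(q+1)W/n\leq W/q$, and $\sum_Qw(Q)^2=W^2+q\sum_\ell w(\ell)^2$. Since $(q+1)^2\geq n$, the squared deviations from the mean sum to at most $q\sum_\ell w(\ell)^2$.
\end{proof}

For nonempty $S$ we always write
\[
k=|S|-q-1,\qquad j=\lfloor u(S)/q\rfloor,
\]
and we call $k_++j$ the \emph{excess} of $S$. As $S$ meets at most $|S|q+1$ lines, we have $k\geq-j$. Counting incidences gives
\begin{equation}\label{eq:incidences}
\sum_\ell(|\ell\cap S|-1)_+=q+k(q+1)+u(S),\qquad
\sum_{\ell\ni Q}(|\ell\cap S|-1)_+=k+\tau_S(Q)\quad(Q\notin S).
\end{equation}
The first identity implies
\begin{equation}\label{eq:secants}
\sum_{P\in S}\#\{\text{secants through }P\}\leq 2(k_++j+2)(q+1).
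\end{equation}
If a line contains $x\geq1$ points of $S$, then the second identity, applied to its other points as in Bruen's argument \cite{B71}, gives
\begin{equation}\label{eq:bruen}
u(S)\geq(q+1-x)(x-1-k).
\end{equation}

\subsection{Cores}

\begin{defn}
Let $S$ be a nonempty set of points and $h=\min_{P\in S}\tau_S(P)$. We call $S$ a \emph{core} if
\[
h\geq qL^{-20},\qquad u(S)\leq hq/100,\qquad u(S)\leq q^2L^{-19}.
\]
It is a \emph{core of} $B$ if, in addition, $S\subseteq B$ and $\tau_S(Q)\leq qL^{-19}$ for all $Q\in B\setminus S$.
\end{defn}

\begin{lem}\label{lem:line}
Let $S$ be a core. Suppose that its excess is less than $q^{1/4}$, or that $k\leq q/100$ and $S$ has at least $q/2$ collinear points. Then $S$ is a line $\ell$ with $j$ points removed. If $S$ is a core of $B$, then $B\cap\ell=S$.
\end{lem}

\begin{proof}
Choose $\ell$ with $x=|\ell\cap S|$ maximal. In the first case, counting ordered pairs and using \eqref{eq:incidences} gives $|S|(|S|-1)\leq 2q^{5/4}x$. Hence $x\geq 0.4q^{3/4}$, and \eqref{eq:bruen} gives $q+1-x\leq6\sqrt q<h$. In the second case, \eqref{eq:bruen} gives $q+1-x\leq 3u(S)/q<h$. A point of $S$ outside $\ell$ would have at most $q+1-x$ tangents, so $S\subseteq\ell$ and $u(S)=q(q+1-x)$. Finally, $\tau_S(Q)=q$ for $Q\in\ell\setminus S$, so no such point lies in $B$.
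\end{proof}

\section{Survival of skew lines}\label{sect:skew}

A line avoids $m$ random points with probability about $e^{-m/q}$. We need a version of this for a family of lines, with an exponentially small failure probability. We obtain it by setting aside a few influential points.

\begin{prop}\label{prop:survival}
Let $|S|\leq m\leq2qL$ and $u=u(S)$, and let $J$ be an integer with
\begin{equation}\label{eq:J}
1\leq J\leq L^{-14}\min\{q,\,ue^{-m/q}\}.
\end{equation}
Put $w^*=\big(1-\frac{q+1}{n-m}\big)^{-m}=(1+o(1))e^{m/q}$. Conditionally on $S\subseteq B_m$, with probability at least $1-2e^{-J}$ there are a function $w\colon U(S)\to[0,w^*]$ and a set $Z_0\subseteq B_m\setminus S$ with $|Z_0|\leq J$ such that:
\begin{enumerate}[(a)]
\item every line of positive weight that is skew to $Z_0$ is skew to $B_m$;
\item for every set $Z$ of at most $2J$ points, the total weight of $U(S\cup Z)$ differs from $u(S\cup Z)$ by at most $u/L$.
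\end{enumerate}
\end{prop}

\begin{proof}
Put $D=u/(JL^5)$. Start with weight $1$ on $U(S)$ and $0$ elsewhere, and draw the points of $B_m\setminus S$ one at a time. Before each draw, call a point $Q$ \emph{heavy} if currently $w(Q)\geq D$, and \emph{light} otherwise. Let $a(\ell)\leq(q+1)/(n-m)$ be the conditional probability that the next point is a light point of $\ell$. If this happens, set $w(\ell)=0$; otherwise divide $w(\ell)$ by $1-a(\ell)$. Stop updating if the total weight exceeds $2u$. Each $w(\ell)$ is then a martingale bounded by $w^*$. Let $Z_0$ be the set of points drawn before stopping that were heavy when drawn.

Before stopping we have $W/q\leq 2u/q\leq D/2$. By Lemma~\ref{lem:variance} and \eqref{eq:J}, the number of heavy points is at most $8quw^*/D^2\leq 9qJL^{-4}$. So each draw is heavy with conditional probability at most $J/(10m)$, and
\[
\Pr(|Z_0|\geq J)\leq(e/10)^J\leq e^{-J}.
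\]

Fix $Z$. Each increment of the weight of $U(S\cup Z)$ has the form $\E\xi-\xi$, with conditional expectation, where $\xi$ is the sum of $w(\ell)/(1-a(\ell))$ over the lines of this family killed by the draw. Here $0\leq\xi\leq2D$ and $\E\xi\leq4u/q$. The conditional variances therefore sum to at most $16DuL$. By Freedman's inequality, (b) fails for $Z$ with probability at most $2\exp(-JL^2/40)$. There are at most $(n+1)^{2J}$ choices of $Z$, so (b) holds with probability at least $1-e^{-J}$. In that event, the case $Z=\emptyset$ shows that the process never stopped, and (a) holds by construction.
\end{proof}

\begin{cor}\label{cor:survival}
Under the same hypotheses, the probability that $B_m$ is blocking, contains $S$, and has $\tau_S(Q)<u/(2J)$ for all $Q\in B_m\setminus S$ is at most $2\theta_{|S|}e^{-J}$.

In particular, if $\eps>0$ is fixed and $m\leq(1-\eps)qL$, then every core $S$ satisfies
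\begin{equation}\label{eq:one-core}
\Pr(B_m\text{ is blocking and $S$ is a core of }B_m)\leq2\theta_{|S|}e^{-jL^2}.
\end{equation}
\end{cor}

\begin{proof}
If $B_m$ is blocking, then (a) and (b) give $u(S\cup Z_0)\leq u/L$. Hence some point of $Z_0$ lies on at least $u/(2J)$ lines of $U(S)$. Inequality \eqref{eq:one-core} is trivial for $j=0$. Otherwise take $J=\lceil jL^2\rceil$. This satisfies \eqref{eq:J} because $j\leq qL^{-19}$ and $ue^{-m/q}\geq jq^\eps$, and we have $u/(2J)>qL^{-19}$.
\end{proof}

\section{Most blocking sets have a core}\label{sect:core}

The goal of this section is the following estimate.

\begin{prop}\label{prop:core}
Fix $0<\eps<1$ and let $m\leq(1-\eps)qL$. The probability that $B_m$ is blocking and has no core is at most $q^{-2q}$.
\end{prop}

Put $K=300/\eps^2$. Call a blocking set $B$ \emph{diffuse} if every $T\subseteq B$ with $|T|\leq Kq$ has $u(T)>q^2L^{-20}$.

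\begin{lem}\label{lem:diffuse}
A blocking set $B$ that is not diffuse has a core.
\end{lem}

\begin{proof}
The function $\phi(x)=\min_{S\subseteq B}(|S|+u(S)/x)$ is nonnegative and nonincreasing, and $\phi(qL^{-20})\leq(K+1)q$. So $\phi(x)-\phi(2x)\leq q/200$ for some $x=2^iqL^{-20}$ with $0\leq i\leq200(K+1)$. Note that $x\leq qL^{-19}$. Let $S$ attain $\phi(x)$. Then $u(S)/(2x)\leq\phi(x)-\phi(2x)$, so $u(S)\leq xq/100$. Comparing $S$ with the sets obtained by deleting or adding one point gives $\tau_S\geq x$ on $S$ and $\tau_S\leq x$ on $B\setminus S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Lemma~\ref{lem:diffuse}, it suffices to count diffuse sets. Let $B$ be a diffuse blocking set of size $m$, and put $\lambda=m/q$, $\eta=L^{-22}$ and $\beta=\eps/10$.

\smallskip
\emph{Step 1: finding unusual points.} Let $T\subseteq B$ with $|T|\leq Kq$. For $0\leq z\leq1$, with the convention $0^0=1$, define
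\[
F(z)=\sum_{\ell\in U(T)}z^{|\ell\cap B|},\qquad
f_z(Q)=\sum_{\ell\in U(T),\ \ell\ni Q}z^{|\ell\cap B\setminus\{Q\}|},\qquad
G(z)=e^{-\lambda z}F(z).
\]
Then $F'(z)=\sum_{P\in B}f_z(P)$. Let $M=\max_{[0,1]}G$. Since $B$ is diffuse, $M\geq G(1)\geq q^{1+\eps}L^{-20}$, and
\[
F(1-\eta)\geq F(1)-\eta m(q+1)\geq F(1)/2.
\]
Hence $G$ reaches $M/2$ on $[0,1-\eta]$. Since $B$ is blocking, $G(0)=0$, so $G'\geq M/2$ somewhere on that interval. As $|G''|\leq q^5$, we can fix an integer multiple $z\in[0,1-\eta]$ of $q^{-6}$ with $G'(z)\geq M/3$. Set
\[
V=Me^{\lambda z},\qquad D=\frac{V}{24m},\qquad
E=\{P\in B: f_z(P)\geq F(z)/q+4D\}.
\]
We have $\sum_{P\in B}(f_z(P)-F(z)/q)=F'(z)-\lambda F(z)\geq V/3$. The points outside $E$ contribute at most $V/6$, so
\begin{equation}\label{eq:E}
\sum_{P\in E}f_z(P)\geq V/6.
\end{equation}
Thus $E$ is nonempty, and it is disjoint from $T$ because $f_z$ vanishes on $T$. Note also that
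\begin{equation}\label{eq:VD}
F(z)\leq V,\qquad D\geq1,\qquad V/D^2\leq q^{1-\eps+o(1)}.
\end{equation}
Fix an integer $b$ between $F(z)/q+2D$ and $F(z)/q+3D$. Since $E\neq\emptyset$, we have $b\leq q+1$.

\smallskip
\emph{Step 2: iteration.} Let $\Psi(T)=\int_0^1G$. The bounds above give $1\leq\Psi(T)\leq M\leq n$ whenever $|T|\leq Kq$. For $z+\eta/2\leq z'\leq z+\eta$ and any integer $x\geq1$, we have $(z')^x\geq(\eta/2)xz^{x-1}$. By \eqref{eq:E}, the lines meeting $E$ therefore contribute at least $\eta V/12$ to $F(z')$, and at least $\eta M/24$ to $G(z')$. It follows that
\[
\Psi(T\cup E)\leq(1-\eta^2/48)\Psi(T).
\]
Start from $T=\emptyset$, and replace $T$ by $T\cup E$ until $|T|>Kq$. This takes $r\leq L^{46}$ rounds. We obtain disjoint sets $E_1,\dots,E_r$ of total size $t>Kq$, with parameters $(z_i,b_i)$.

\smallskip
\emph{Step 3: locating hidden points.} Hide each point of $B$ independently with probability $\beta$, and let $A$ be the set of points not hidden. Consider one round, with the notation of Step 1, and put
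\[
y=\frac{z-\beta}{1-\beta},\qquad
g(Q)=\sum_{\ell\in U(T),\ \ell\ni Q}y^{|\ell\cap A\setminus\{Q\}|},\qquad
Z=\{Q:g(Q)\geq b\}.
\]
The set $Z$ depends only on $A$, $T$, $z$ and $b$. Since $\beta+(1-\beta)y=z$, we have $\E g(Q)=f_z(Q)$. The terms of $g(Q)$ are independent, and
\[
\beta+(1-\beta)y^2\leq\zeta:=\max\{z,2\beta\}.
\]
So $\operatorname{Var}g(Q)\leq f_\zeta(Q)$. The definition of $M$ gives $F(\zeta+\eta)\leq2q^{2\beta}V$. As $F$ is increasing and convex,
\[
\sum_{P\in B}f_\zeta(P)=F'(\zeta)\leq\frac{2q^{2\beta}V}{\eta},\qquad
\sum_{Q\notin B}f_\zeta(Q)\leq(q+1)F(\zeta)\leq2(q+1)q^{2\beta}V.
\]
Call $Q$ \emph{bad} if $|g(Q)-f_z(Q)|>D$. By Chebyshev's inequality and \eqref{eq:VD}, the expected number of bad points is at most $q^{1-4\eps/5+o(1)}$ inside $B$, and at most $q^{2-4\eps/5+o(1)}$ outside $B$.

Every point of $E\setminus Z$ is bad. A point of $Z\setminus B$ that is not bad has $f_z(Q)\geq F(z)/q+D$. By Lemma~\ref{lem:variance}, with weight $z^{|\ell\cap B|}$ on $U(T)$, there are at most $qF(z)/D^2\leq q^{2-\eps+o(1)}$ such points.

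Now apply Markov's inequality to all $r$ rounds, and Chernoff's inequality to the number of hidden points in $\bigcup E_i$. We find one choice of $A$ for which the resulting sets $Z_1,\dots,Z_r$ satisfy
\begin{equation}\label{eq:pattern}
|Z_i|\leq q^{2-\eps/2}\text{ for all $i$},\qquad
|I|\geq\beta t/2,\quad\text{where } I=\bigcup_i\big((E_i\cap Z_i)\setminus A\big).
\end{equation}

\smallskip
\emph{Step 4: counting.} Generate $B_m$ as a random sequence of $m$ distinct points. If it is diffuse, record the sets of indices corresponding to $A,E_1,\dots,E_r,I$, together with the numbers $z_i,b_i$. For given $t$, the number of possible records is at most
\[
8^m\cdot L^{46(t+1)}\cdot q^{8L^{46}}\leq q^{3q}L^{46t}.
\]
Fix a record. Reveal the points indexed by $A$, then the remaining points indexed by $E_1$, then those indexed by $E_2$, and so on. The set $Z_i$ is known before the points indexed by $I\cap E_i$ are revealed. If $|Z_i|\leq q^{2-\eps/2}$, each of these points falls in $Z_i$ with conditional probability at most $2q^{-\eps/2}$. By \eqref{eq:pattern},
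\[
\Pr(B_m\text{ is diffuse})\leq\sum_{t>Kq}q^{3q}L^{46t}\big(2q^{-\eps/2}\big)^{\eps t/20}
\leq\sum_{t>Kq}q^{3q-\eps^2t/50}\leq q^{-2q}.\qedhere
\]
\end{proof}

\section{Counting cores}\label{sect:counting}

We first show that each unknown point of a core contributes only a factor $q^{o(1)}$ to the count.

\begin{lem}\label{lem:extend}
Let $S_0$ be a set of points and $t\geq q^{1/4}$. There are at most $\exp(5tL^{1/2})$ cores $S\supseteq S_0$ with $|S\setminus S_0|\leq t$ and $u(S)\leq tq$.
\end{lem}

\begin{proof}
Let $\rho=L^{-1/2}$, and let $X$ be a Poisson variable with mean $\nu=44\log L$. Following \cite{PSW17}, put $\varphi(i)=(1-1/\rho)^i\Pr(X\geq i)$. Then $\varphi(0)=1$ and $|\varphi(i)|\leq\E\rho^{-X}\leq e^{\nu/\rho}=q^{o(1)}$. For $x\geq1$,
\[
\E\,\varphi(\operatorname{Bin}(x,\rho))
=(1-\rho)^x\,\E\sum_{i\leq X}(-1)^i\binom xi
=(1-\rho)^xe^{-\nu}\sum_{i\geq0}\frac{(-\nu)^i}{i!}\binom{x-1}{i}.
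\]
The last sum is the Laguerre polynomial of degree $x-1$ at $\nu$, and its absolute value is at most $e^{\nu/2}$ \cite[(7.21.3)]{Sz75}. So the expectation is at most $L^{-22}$ in absolute value.

Given $S$, let $A$ contain each point of $S\setminus S_0$ independently with probability $\rho$. For $Q\notin S_0$ put
\[
g(Q)=\sum_{\ell\in U(S_0),\ \ell\ni Q}\varphi(|\ell\cap A\setminus\{Q\}|).
\]
The terms are independent, and $|\E g(Q)-\tau_S(Q)|\leq(q+1)L^{-22}\leq h/8$. By Hoeffding's and Markov's inequalities, some $A$ with $|A|\leq2\rho t$ has $|g(Q)-\tau_S(Q)|\leq h/4$ for all $Q\notin S_0$.

The set $Z=\{Q\notin S_0:g(Q)\geq3h/4\}$ then contains $S\setminus S_0$. Its other points have $\tau_S(Q)\geq h/2\geq u(S)/q+h/4$. By Lemma~\ref{lem:variance},
\[
|Z|\leq t+16q\,u(S)/h^2\leq17tL^{40}.
\]
Thus $S$ is specified by $h$, $A$, and a subset of $Z$ of size at most $t$. The number of choices is at most $(q+1)(n+1)^{2\rho t}(17eL^{40})^t\leq\exp(5tL^{1/2})$.
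\end{proof}

For a core of small excess, a much smaller sample determines a suitable set $S_0$.

\begin{prop}\label{prop:count}
Put $\kappa=k_++j+q^{1/4}$. The number of cores with given $k$ and $j$ is at most
\[
\exp\big(4\kappa L^{9/10}+10jL\big).
\]
\end{prop}

\begin{proof}
If $k\geq qL^{-1/3}$, apply Lemma~\ref{lem:extend} with $S_0=\emptyset$ and $t=q+1+k\leq3kL^{1/3}$.

Otherwise $\kappa\leq2qL^{-1/3}$, and any core $S$ with these parameters has $|S|=(1+o(1))q$. Put $\omega=L^{-1/10}$ and $a=\lceil\omega\kappa\rceil$. Choose $P_1,\dots,P_a$ independently and uniformly from $S$, and define
\[
c(Q)=a-\#\{\text{distinct lines }QP_i\text{ with }P_i\neq Q\}.
\]
The sum in \eqref{eq:secants} is at most $3\kappa q$. So all but at most $q/100$ points $Q\in S$ lie on at most $M=\lceil300\kappa\rceil$ secants. For these points, concavity gives
\[
\E c(Q)\geq a-M\big(1-(1-1/M)^a\big)\geq\frac{a^2}{3M}\geq\frac{\omega a}{1000}.
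\]
By Lemma~\ref{lem:variance}, all but $o(q)$ points $Q\notin S$ have $\tau_S(Q)\leq qL^{-1/3}$. For these points, only repeated samples and samples on secants through $Q$ contribute to $c(Q)$. Hence \eqref{eq:incidences} gives
\[
\E c(Q)\leq\frac{a^2+2a(k+\tau_S(Q))}{|S|}=O(aL^{-1/3})=o(\omega a).
\]
Changing one sample changes $c(Q)$ by at most $1$, and $\omega^2a\geq q^{1/5}$. By McDiarmid's inequality, there is a sample for which $Y=\{Q:c(Q)\geq\omega a/2000\}$ differs from $S$ in at most $q/50$ points.

It follows that $|\tau_Y(Q)-\tau_S(Q)|\leq q/50$ for every $Q$. Let $Y'=\{Q:\tau_Y(Q)\geq q/2\}$. A point of $S\setminus Y'$ lies on more than $q/4$ secants, so $|S\setminus Y'|\leq12\kappa$. A point of $Y'\setminus S$ has $\tau_S(Q)\geq u(S)/q+q/3$, so $|Y'\setminus S|\leq9(j+1)$ by Lemma~\ref{lem:variance}.

There are $n^a\leq\exp(3\kappa L^{9/10})$ choices for the sample, which determines $Y'$. As $|Y'|\leq2q$, there are then at most $e^{10(j+1)L}$ choices for $S_0=S\cap Y'$. By Lemma~\ref{lem:extend} with $t=12\kappa$, there are at most $\exp(60\kappa L^{1/2})$ choices for $S$. Multiplying these bounds proves the proposition.
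\end{proof}

\section{Proportion of blocking sets of a given size}\label{sect:sets}

The last three sections combine as follows.

\begin{prop}\label{prop:main}
Fix $0<\eps<1$. Let $q+1\leq m\leq(1-\eps)qL$ and $q^{1/4}\leq R\leq q/2$. The probability that $B_m$ is blocking and has no core of excess less than $R$ is at most $\theta_{q+1}\,q^{-(1-o(1))R}$.
\end{prop}

\begin{proof}
Since $\theta_{q+1}\geq\binom n{q+1}^{-1}=q^{-(1+o(1))q}$, Proposition~\ref{prop:core} handles the sets with no core. As $k\geq-j$, we have
\begin{equation}\label{eq:theta}
\theta_{q+1+k}\leq\theta_{q+1}(L/q)^{k_+}n^j.
\end{equation}
If $k_++j\geq R$, then $\kappa\leq2(k_++j)$. By \eqref{eq:one-core} and Proposition~\ref{prop:count}, the cores with parameters $k,j$ contribute at most
\[
2\theta_{q+1}(L/q)^{k_+}n^j\exp\big(8(k_++j)L^{9/10}+10jL-jL^2\big)\leq\theta_{q+1}\,q^{-(1-o(1))(k_++j)}.
\]
There are at most $q^4$ pairs $(k,j)$, and the result follows.
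\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Apply Proposition~\ref{prop:main} with $R=q^{1/4}$. By Lemma~\ref{lem:line}, it remains to consider cores $S$ obtained by removing $j<q^{1/4}$ points from a line $\ell$, with $B_m\cap\ell=S$. If $B_m$ is nontrivial, then $j\geq1$. There are at most $n(q+1)^j$ such cores. Each has $u(S)=jq$, and $\tau_S=j$ outside $\ell$. So Corollary~\ref{cor:survival} applies with $J=\lfloor jq^\eps L^{-14}\rfloor$. Using \eqref{eq:theta}, the probability that $B_m$ is a nontrivial blocking set is at most
\[
\theta_{q+1}\Big(q^{-q^{1/4}/2}+\sum_{j\geq1}2n^{j+1}(q+1)^je^{-\lfloor jq^\eps L^{-14}\rfloor}\Big)
\leq\theta_{q+1}\exp(-q^\eps L^{-15}).
\]
On the other hand, $B_m$ is blocking with probability at least $\theta_{q+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume $\eps\leq1/4$. Write $\psi(m)=N(m)/\binom nm$, a nondecreasing function of $m$. The probability that $B_m$ contains a line lies between $n\theta_{q+1}-n^2\theta_{2q+1}$ and $n\theta_{q+1}$. So the first formula follows from Theorem~\ref{thm:threshold}(i).

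In the second range, $\mu=q^2e^{-m/q}$ lies between $q^\eps$ and $q^{1-\eps}$. Select points independently with probability $(m-q/L)/n$. By Harris's inequality, the resulting set is blocking with probability at least $\exp(-(1+o(1))\mu)$. It has more than $m$ points with probability at most $\exp(-\Omega(q/L^3))$. Hence $\psi(m)\geq\exp(-(1+o(1))\mu)$.

For the upper bound, let $m_1=m-\lceil16q\log L\rceil$. Independently of $B_{m_1}$, let $B'$ contain each point independently with probability $\rho=(16\log L+1/L)/q$. The union $B_{m_1}\cup B'$ is uniform given its size, which is at least $m$ with probability at least $1/2$. Thus $\psi(m)\leq2\Pr(B_{m_1}\cup B'\text{ is blocking})$.

Apply Proposition~\ref{prop:survival} to $B_{m_1}$, with $S=\emptyset$ and $J=\lceil\mu L\rceil$, and suppose that its conclusion holds. Select each line $\ell\in U(Z_0)$ independently with probability $w(\ell)/w^*$. For every set $Z$ of at most $J$ points, we have $u(Z_0\cup Z)=(1-o(1))n$. By (b), the expected number of selected lines skew to $Z$ is $(1+o(1))\mu L^{16}$. There are only $\exp(O(\mu L^2))$ such sets $Z$. By Chernoff's inequality and (a), we can therefore fix a family $U_1$ of $(1+o(1))\mu L^{16}$ lines skew to $B_{m_1}$, of which any $J$ points meet only $o(|U_1|)$.

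At most $|U_1|^2$ points lie on two or more lines of $U_1$. Since $\rho|U_1|^2\leq J/10$, the set $B'$ contains more than $J$ of them with probability at most $e^{-J}$. If it does not, then $(1-o(1))|U_1|$ lines of $U_1$ avoid the ones it contains. Conditionally, these lines are skew to $B'$ independently, each with probability at least $(1-\rho)^{q+1}=(1-o(1))L^{-16}$. Therefore
\[
\psi(m)\leq6e^{-J}+2\exp(-(1-o(1))\mu)=\exp(-(1-o(1))\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
By Theorem~\ref{thm:count} and monotonicity, $\psi(m)\geq\exp(-2q^{1-\eps})$. The probability that $B_m$ contains a line is at most $n2^{-q-1}$.
\end{proof}

\section{Proportion of nontrivially blocking curves}\label{sect:curves}

From now on $\Pi=\bP^2(\F_q)$. We need two facts about sets with few skew lines, and we include short proofs.

\subsection{Cores in Desarguesian planes}
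Fix a point $P_0\in S$, and choose coordinates with $P_0=[0:0:1]$. The lines not through $P_0$ are $xX+yY+Z=0$ with $(x,y)\in\F_q^2$. Then $U(S)$ is the subset of $\F_q^2$ on which
\[
H(x,y)=\prod_{[a:b:c]\in S\setminus\{P_0\}}(ax+by+c)
\]
is nonzero. A change of coordinates fixing $P_0$ acts affinely on $(x,y)$. A sharper form of the next lemma is in \cite{SW14}.

\begin{lem}\label{lem:gap}
If $S\neq\emptyset$, $Q\notin S$ and $t=\tau_S(Q)\geq1$, then $u(S)\geq t(2q+1-|S|-2t)$.
\end{lem}

\begin{proof}
Take $Q=[0:1:0]$, so that exactly $t$ elements of $U(S)$ have $y=0$. By linear algebra, some nonzero polynomial $\phi$ with $\deg_x\phi<t$ and $\deg_y\phi\leq u(S)/t$ vanishes at all the other elements of $U(S)$. After dividing by a power of $y$, we may assume that $\phi(x,0)$ is a nonzero polynomial. It is then nonzero at one of the $t$ elements. Multiplying $H\phi$ by $t-1$ linear factors in $x$, we get a polynomial that is nonzero at exactly one point of $\F_q^2$. Polynomials of degree less than $2q-2$ sum to zero over $\F_q^2$, so $|S|-1+2(t-1)+u(S)/t\geq2q-2$.
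\end{proof}

The following is a weak form of the stability theorem in \cite{SW12}. The proof adapts Blokhuis's lacunary polynomial argument \cite{B94}.

\begin{lem}\label{lem:prime}
If $q$ is prime, then every core with $k\leq q/100$ has at least $q/2$ collinear points.
\end{lem}

\begin{proof}
Suppose not. Choose a nonzero $G\in\F_q[x,y]$ of degree at most $\lceil\sqrt{2u(S)}\rceil=o(q)$ that vanishes on $U(S)$. By \eqref{eq:secants}, at least $q/2$ points of $S$ lie on at most $q/10$ secants. Choose one of them, $P\neq P_0$, whose linear factor in $H$ does not divide $G$, and take $P=[0:1:0]$.

Since $HG$ vanishes on $\F_q^2$, we can write $HG=A_1(x^q-x)+A_2(y^q-y)$ with $\deg A_i\leq q/50$. As $y$ divides $H$, it divides $A_1$. Therefore
\[
f(x):=(HG/y)(x,0)=x^qf_1(x)+f_0(x),\qquad\deg f_i\leq q/50,
\]
and $f\neq0$. The factor $(H/y)(x,0)$ has one linear factor for each point of $S$ outside the line $PP_0$. So it has degree at least $|S|-q/2$ and at most $q/10$ distinct roots. In particular $f_1\neq0$, and $\deg\gcd(f,f')>q/3$.

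This common divisor divides $f'f_1-ff_1'=f_0'f_1-f_0f_1'$, which has degree at most $q/25$ and must be zero. Since $q$ is prime and $\deg f_i<q$, we get $f_0=cf_1$ with $c\in\F_q$. Thus $f=f_1(x+c)^q$. Hence one line through $P$ contains at least $q-\deg G$ points of $S$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}
For $d\geq2q-1$, the set $B=C(\F_q)$ of a random curve contains each point independently with probability $\pi=1/q$ \cite[Section~3]{AGY24}. For smooth curves, the same holds in the limit $d\to\infty$ with $\pi=(q+1)/n$ \cite{BDFL10}. We treat both cases together, using only that $\pi\leq1/q$ and $\pi=1/q+O(q^{-3})$.

Let $m_0=3qL/\log L$. Then $\Pr(|B|>m_0)\leq(e\pi n/m_0)^{m_0}\leq q^{-2q}$, so we may discard this event. Given $|B|=m$, the set $B$ is distributed as $B_m$, and the average of $\theta_s$ over $m$ is $\pi^s$. For $q^{1/4}\leq R\leq q/2$, Proposition~\ref{prop:main} therefore gives
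\begin{equation}\label{eq:binomial}
\Pr(B\text{ is blocking and has no core of excess less than }R)\leq q^{-q-(1-o(1))R}.
\end{equation}

\begin{proof}[Proof of (i)]
Take $R=q/100$, so that the bound in \eqref{eq:binomial} is negligible. By Lemmas~\ref{lem:prime} and~\ref{lem:line}, any remaining nontrivial blocking set $B$ misses exactly $j$ points of some line $\ell$, where $1\leq j\leq qL^{-19}$. Put $\alpha=1-(1-\pi)^q$.

Suppose $j\geq2$. The lines through two of the missing points arrange the points outside $\ell$ in a $q\times q$ grid, and $B$ must meet every row and column. It meets every row with probability $\alpha^q$. Condition on this, and scan each row in an independent random order until a point of $B$ is found. These $q$ points lie in independent uniform columns. By McDiarmid's inequality, they miss at least $q/4$ columns, except with probability $e^{-\Omega(q)}$. Given the scans, these columns meet $B$ independently, each with probability at most $\alpha$. The total contribution of $j\geq2$ is therefore at most
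\[
\sum_{2\leq j\leq qL^{-19}}n(q+1)^j\pi^{q+1-j}\alpha^qe^{-\Omega(q)}=q^{-q}\alpha^qe^{-\Omega(q)}.
\]

For $j=1$ and $Q\in\ell$, the event that $B$ is blocking and $B\cap\ell=\ell\setminus\{Q\}$ has probability exactly $\pi^q(1-\pi)\alpha^q$. Two of these $n(q+1)$ events hold together with probability at most $\pi^{2q-1}$. The same bound holds for one of them together with the event that $B$ contains a given line. By inclusion and exclusion, the required probability is asymptotic to $q^{3-q}\alpha^q$. Finally,
\[
\alpha=1-\frac1e+\frac1{2eq}+O(q^{-2}),\qquad\text{so}\qquad
\alpha^q\sim e^{1/(2e-2)}\Big(1-\frac1e\Big)^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
Let $q^{1/4}\leq R\leq q^{1-\delta}$, with $\delta>0$ fixed. Suppose that $B$ is blocking and has a core $S$ of excess less than $R$ with $u(S)>0$. By Lemma~\ref{lem:gap}, every $Q\in B\setminus S$ has $\tau_S(Q)\leq2u(S)/q$. Some such point has $\tau_S(Q)\geq1$, so $u(S)\geq q/2$. For $m\leq m_0$, Corollary~\ref{cor:survival} now applies with
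\[
J=\big\lfloor\tfrac12qL^{-14}e^{-m_0/q}\big\rfloor=q^{1-o(1)}.
\]
By Proposition~\ref{prop:count} there are $e^{O(RL)}$ such cores, each with at least $q-R$ points. Their total contribution is at most $q^{-q}e^{O(RL)-J}\leq q^{-q-2R}$. A core with $u(S)=0$ is itself a blocking set. Hence \eqref{eq:binomial} gives
\begin{equation}\label{eq:small}
\Pr(B\text{ is blocking, with no blocking subset of size}<q+1+R)\leq q^{-q-(1-o(1))R}.
\end{equation}

Bruen's theorem \cite{B71} states that $k_0\geq\sqrt q$, so we may take $R=k_0$. This gives the upper bound in (iii). For the lower bound, fix a nontrivial blocking set of size $q+1+k_0$. By \eqref{eq:bruen}, it has at most $k_0+1$ points on any line. So $B$ contains it and contains no line with probability at least $\pi^{q+1+k_0}(1-n\pi^{q-k_0})$.

For (ii), take $R=2\sqrt q$. For square $q>16$, a nontrivial blocking set with fewer than $q+1+2^{-1/3}q^{2/3}$ points contains a Baer subplane \cite[Theorem~1.1]{BSS99}. By \eqref{eq:small}, the nontrivial blocking sets containing no Baer subplane have total probability at most $q^{-q-(2-o(1))\sqrt q}$.

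There are $q^{3/2}(q^{3/2}+1)(q+1)\sim q^4$ Baer subplanes, and each is a blocking set with $q+\sqrt q+1$ points. Two of them share no quadrangle, so they share at most $\sqrt q+2$ points. The union of a Baer subplane with another one, or with a line, thus has at least $2q$ points. By inclusion and exclusion, $B$ contains a Baer subplane and no line with probability
\[
(1+o(1))\,q^4\pi^{q+\sqrt q+1}\sim q^{3-q-\sqrt q}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:curves} does not treat degrees below $2q-1$, or non-prime fields with $k_0(q)=q^{1-o(1)}$. Comparing the two kinds of examples above suggests the following.

\begin{question}
Is it true that, as $q\to\infty$ through all prime powers,
\[
-\log\big(q^q\ntb(q)\big)\sim\min\Big\{k_0(q)\log q,\ q\log\frac e{e-1}\Big\}\,?
\]
\end{question}

\end{document}
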